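# Landau Hamiltonians with Random Potentials: Localization up to Exponentially Small Distances from the Landau Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Landau Hamiltonian with the Anderson-type potentials of Combes and Hislop, at fixed disorder and large magnetic field $B$. Localization was known at distances larger than a constant times $\log B/B$ from the Landau levels. We prove spectral and dynamical localization down to distance $O((\log B/B)^k)$ if the single-site potential is of class $C^k$. We reach distance $e^{-cB}$ if it is radially non-increasing, or if its translates have disjoint supports. In the last case the exponential order is optimal. The proof combines site percolation, fractional moments, and a decay estimate for the projection onto a weighted Landau level.

**Key words:** Landau Hamiltonians, random operators, localization, mobility edges.

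## 1. Introduction

The plateaux of the integer quantum Hall effect correspond to intervals of localized states [Ha, BES]. Their width depends on how close to the Landau levels $E_n=(2n+1)B$ localization persists. For symmetric disorder and a strong field, one expects a single delocalized energy in each band [CC]. Germinet, Klein and Schenker [GKS1] proved that there is at least one.

Localization in the Landau bands was established by Combes and Hislop [CH] and by Wang [W]. The main theorem of [CH] excludes a window of order $B^{-1}$ around each level, and its proof is carried out for windows $B^{-1+\sigma}$, $\sigma>0$. Germinet and Klein [GK2] proved dynamical localization outside a window $K_n\log B/B$. To our knowledge, this is the best result for these potentials. For point impurities, Dorlas, Macris and Pulé [DMP] reached all energies other than the levels themselves in the lowest bands, but there each impurity has rank one.

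In this paper we reduce the window to $K(\log B/B)^2$ under the hypotheses of [GK2]. For radially non-increasing single-site potentials, which may overlap, we reduce it to $e^{-cB}$.

As in [CH], we confine the electron by regions where the potential has the wrong sign. At distance $\varepsilon$ from a level, the decay rate through such a region obtained in [CH] is $\min\{B^{1/2},\varepsilon B\}$, which is of no use below $\varepsilon=B^{-1}$. We compare instead with a potential of one sign, and we sandwich its resolvent between square roots of the periodic potential $U=\sum_j u(\cdot-j)$. The resulting operator is bounded uniformly in $\varepsilon$. Its decay is governed by a Bernstein inequality with weight $U+\varepsilon$, and for radial $u$ the rate is of order $(B/|\log\varepsilon|)^{1/2}$. When $\varepsilon=e^{-cB}$ this rate is only a large constant, so no power of $B$ may be lost elsewhere. A trace identity gives a Hilbert–Schmidt bound without such a loss.

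Several tools come from earlier work. Exponential weights are due to Combes and Thomas [CT], and off-diagonal decay of weighted Bergman kernels goes back to Christ [Ch]. Unweighted magnetic Bernstein inequalities appear in [PT]. Our trace identity is a version of the Berger–Shaw computation [BS], known in band theory as the relation between quantum metric and Berry curvature [R]. We use the fractional moment method [AM, AENSS] in its self-avoiding walk form [Hu], with percolation clusters in place of sites.

Section 2 contains the model and the results, and Section 3 the averaging estimate that replaces the Wegner estimate. The percolation and decay estimates are in Section 4, and the theorems are proved in Section 5. The appendix contains the estimates on Landau eigenfunctions.

## 2. The Model and the Main Results

On $L^2(\mathbb R^2)$ let
$$H_\omega=H_A+V_\omega,\qquad H_A=(p-A)^2,\qquad A=\tfrac B2(x_2,-x_1),\qquad V_\omega=\sum_{j\in\mathbb Z^2}\lambda_j(\omega)u_j,$$
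where $u_j=u(\cdot-j)$. Let $p_c$ be the threshold for site percolation on $\mathbb Z^2$. It satisfies $p_c>0.556$ [BE]. We use the following assumptions.

* **(V1)** $u\ge0$ is bounded and measurable, vanishes for $|x|>r_u$ with $r_u<1/\sqrt2$, and is bounded below by a positive constant on a disc $|x|\le r_0$.
* **(V2)** The $\lambda_j$ are independent and identically distributed, with a bounded density $g$ of compact support.
* **(V3)** $\mathbb P(\lambda_0>0)<p_c$ and $\mathbb P(\lambda_0<0)<p_c$.

Rescaling $u$, we assume $|\lambda_j|\le1$. Put $U=\sum_ju_j$ and $M_0=\|U\|_\infty$. The spectrum lies within distance $M_0$ of the Landau levels. We write $\chi_j$ for the indicator of the unit square centred at $j$, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

Let $\Xi$ be the region of dynamical localization. It is open and contains the complement of the almost sure spectrum. We use three known facts, valid under (V1) and (V2); see [GK1, GK3], [GKS1, §§2–3] and [GKS2, §2].

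* **(F1)** $E\in\Xi$ if there are $\mathcal X\in C_c^\infty$, nonnegative and equal to $1$ near $E$, and numbers $\gamma\ge0$, $q>4\gamma+22$, such that
$$\liminf_{T\to\infty}T^{-\gamma-1}\int_0^\infty e^{-t/T}\,\mathbb E\big\|\langle x\rangle^{q/2}e^{-itH_\omega}\mathcal X(H_\omega)\chi_0\big\|_2^2\,dt<\infty .$$
* **(F2)** In $\Xi$ the conclusions of the bootstrap multiscale analysis hold. In particular the spectrum is almost surely pure point with exponentially decaying eigenfunctions, and there is strong dynamical localization. The Hall conductance is a constant integer on each component of $\Xi$.
* **(F3)** If $B>M_0$, each band $[E_n-M_0,E_n+M_0]$ contains an energy outside $\Xi$.

**Theorem 2.1.** *Assume (V1) and (V2), and let*
$$I_n(B)=\{E:\ \varepsilon_n(B)\le|E-E_n|\le B\}.$$
*In each of the following cases, the positive constants can be chosen so that $I_n(B)\subset\Xi$ for all $B\ge B_0$.*

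*(a) (V3) holds, $u\in C^k$ with $k\ge1$, and $n\le B^{1-\sigma}$ for a fixed $\sigma\in(0,1)$. Here*
$$\varepsilon_n(B)=K(\log B/B)^k,$$
*with $K$ and $B_0$ independent of $n$. For $n=0$ one may take $\varepsilon_0(B)=KB^{-k}$.*

*(b) (V3) holds, $n$ is fixed, and $u$ is bounded above and below by positive multiples of one radial non-increasing function. Here*
$$\varepsilon_n(B)=e^{-c_nB}.$$

*(c) $r_u<1/2$ and $n\le cB$. Here*
$$\varepsilon_n(B)=e^{-cB},$$
*with $c$ and $B_0$ independent of $n$.*

*In particular, the spectrum in $I_n(B)$ is almost surely pure point, with exponentially decaying eigenfunctions.*

By (F2) and (F3), the delocalized energies of the $n$-th band form a nonempty set within distance $\varepsilon_n(B)$ of $E_n$, and the Hall conductance changes only there. In case (c) this distance has the right order.

**Theorem 2.2.** *In case (c), suppose that $\lambda_0\ge\lambda_*>0$ almost surely. There is $C<\infty$ such that, for large $B$ and $n\le cB$,*
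$$\emptyset\ne[E_n-B,E_n+B]\setminus\Xi\subset[E_n+e^{-CB},\,E_n+e^{-cB}].$$

We make three remarks.

1. Condition (V3) holds whenever $0$ is a median of $g$. In [CH] the mean is assumed to vanish, but the percolation argument there uses the median, and [GK2, GKS1] take $g$ even. Thus (a) with $k=2$ applies to the model of these papers with no additional hypothesis.
2. The 1994 version of [CH] asserts uniformity in all $n$ and gives the estimates for $n=0$. The constants in [GK2] depend on $n$. We claim uniformity only in the ranges stated. We do not prove optimality in (a) or (b), nor that the delocalized energy is unique.
3. We do not discuss the integrated density of states, which is now known to be Lipschitz continuous at all energies [CHK].

We close this section with some facts about the Landau projections $P_l$. With $\zeta=x_1-ix_2$, set
$$a=\sqrt{2/B}\,\big(\partial_{\bar\zeta}+\tfrac B4\zeta\big),\qquad b=\sqrt{2/B}\,\big(\partial_\zeta+\tfrac B4\bar\zeta\big).$$
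These are the annihilation operators of two commuting oscillators, and
$$H_A=B(2a^*a+1),\qquad \sqrt{B/2}\,\zeta=a+b^*.$$
For $\alpha\in\mathbb C$ define
$$D_\alpha=e^{\alpha a^*+\bar\alpha a},\qquad W_\alpha=e^{\alpha a^*-\bar\alpha a},\qquad \tau_\alpha=e^{\bar\alpha b^*-\alpha b}.$$
The $\tau_\alpha$ are the magnetic translations, and they commute with $a$ and $a^*$. The operators $D_\alpha P_l$ and $W_\alpha P_l$ are bounded and norm-smooth in $\alpha$. The commutation relations give
$$W_\alpha=e^{i\phi_\alpha}\tau_\alpha,\qquad D_\alpha P_l=e^{|\alpha|^2}W_\alpha e^{2\bar\alpha a}P_l,\tag{2.1}$$
where $i\phi_\alpha=\sqrt{B/2}\,(\alpha\bar\zeta-\bar\alpha\zeta)$, so that $\phi_\alpha$ is a real linear function of $x$.

Call a bounded operator *periodic* if it commutes with the magnetic translations by $\mathbb Z^2$. For such $F$ put $\|F\|_{\mathcal T}=\|F\chi_0\|_2$.

**Lemma 2.1.** *Let $F,G$ be periodic.*

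*(1) $\|F^*\|_{\mathcal T}=\|F\|_{\mathcal T}$, and both $\|GF\|_{\mathcal T}$ and $\|FG\|_{\mathcal T}$ are at most $\|G\|\,\|F\|_{\mathcal T}$.*

*(2) $\|P_l\|_{\mathcal T}^2=B/2\pi$. Hence $\|F\|_{\mathcal T}\le(B/2\pi)^{1/2}\|F\|$ if $F=FP_l$.*

*(3) On the periodic operators with $F=P_lFP_l$, the functional $\mathcal T(F)=\operatorname{tr}\chi_0F\chi_0$ is a norm-continuous trace, and $\mathcal T(\tau_\alpha^*F\tau_\alpha)=\mathcal T(F)$.*

*Proof.* Periodicity gives $\sum_j\|\chi_jF\chi_0\|_2^2=\sum_j\|\chi_0F\chi_{-j}\|_2^2$. This proves (1) and, by polarization, the cyclicity of $\mathcal T$. The kernel of $P_l$ equals $B/2\pi$ on the diagonal, which gives (2) and the continuity. Finally, conjugation by $\tau_\alpha$ replaces the unit square by another fundamental domain. ∎

## 3. Spectral Averaging

Let $\tilde H$ be self-adjoint, $\operatorname{Im}z>0$, and $\tilde R=(\tilde H-z)^{-1}$. For a finite set $X\subset\mathbb Z^2$ and nonzero real numbers $\mu_j$, consider on $\bigoplus_{j\in X}L^2(\mathbb R^2)$ the block operators
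$$\mu=\operatorname{diag}(\mu_j),\qquad \mathcal A_{ij}=u_i^{1/2}\tilde Ru_j^{1/2}.$$
Note that $\operatorname{Im}\mathcal A\ge0$. Let $R^X=(\tilde H+\sum_{j\in X}\mu_ju_j-z)^{-1}$. The resolvent equation shows that
$$T^X=(\mu^{-1}+\mathcal A)^{-1}$$
exists, with blocks $\mu_i\delta_{ij}-\mu_iu_i^{1/2}R^Xu_j^{1/2}\mu_j$, and that
$$R^X=\tilde R-\sum_{i,j\in X}\tilde Ru_i^{1/2}\,T^X_{ij}\,u_j^{1/2}\tilde R.\tag{3.1}$$

We use the weak $L^1$ bound of [AENSS, Lemma 3.1], based on work of Naboko. If $\mathcal D$ is bounded with $\operatorname{Im}\mathcal D\ge0$, and $F_1,F_2$ are Hilbert–Schmidt, then, with a universal constant $C$,
$$\big|\{v\in\mathbb R:\|F_1(\mathcal D+v+i0)^{-1}F_2\|_2>t\}\big|\le C\|F_1\|_2\|F_2\|_2/t.\tag{3.2}$$

**Lemma 3.1.** *Let the variables $v_j=1/\mu_j$ be independent, with densities bounded by $\rho$. Let $i,j\in X$, and if $i\ne j$ assume $|v_i|,|v_j|\le2$. If $F_1,F_2$ do not depend on $v_i,v_j$, then averaging over these variables gives*
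$$\mathbb E_{ij}\|F_1T^X_{ij}F_2\|_2^{1/2}\le C_1\|F_1\|_2^{1/2}\|F_2\|_2^{1/2},$$
*where $C_1$ depends only on $\rho$.*

*Proof.* For $i\ne j$ write $v_i=v+v'$ and $v_j=v-v'$. Since $T^{X\setminus\{i,j\}}$ exists, the Schur complement formula shows that the compression of $T^X$ to the two sites is $(\mathcal D+v)^{-1}$, with $\mathcal D$ bounded and independent of $v$. A Schur complement of an operator with nonnegative imaginary part has the same property. Apply (3.2) in $v$ and integrate over $|v'|\le2$. This gives
$$\mathbb P_{ij}\big(\|F_1T^X_{ij}F_2\|_2>t\big)\le C\rho^2\|F_1\|_2\|F_2\|_2/t.$$
For $i=j$, use $v=v_i$ and obtain the same bound with $\rho$ in place of $\rho^2$. Integration against $d(t^{1/2})$ finishes the proof. ∎

## 4. Percolation Theory and Decay Estimates

We treat the energies $E=E_n+\varepsilon$ with $0<\varepsilon\le M_0$. The changes of sign needed below the level are listed at the end of the section.

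### 4.1 Percolation Estimates

By (V3), we can fix $\delta\in(0,\frac12]$ with $p=\mathbb P(\lambda_0>-\delta)<p_c$. Call $j$ *occupied* if $\lambda_j>-\delta$, and let $\mathcal O$ be the set of occupied sites. Clusters are defined by nearest-neighbour adjacency.

Let $\vartheta(j)$ be the probability that $0$ and $j$ lie in the same occupied cluster. Since $p<p_c$, there is $m_0>0$ with
$$\vartheta(j)\le Ce^{-m_0|j|}\tag{4.1}$$
[M, AB]. Let $Q$ be a finite box. The van den Berg–Kesten inequality [BK] gives
$$\mathbb P\big(i_s,j_s\in\mathcal C_s\text{ for distinct clusters }\mathcal C_1,\dots,\mathcal C_r\text{ of }\mathcal O\cap Q\big)\le\prod_{s=1}^r\vartheta(j_s-i_s).\tag{4.2}$$

Sites $i,j$ in distinct clusters satisfy $|i-j|\ge\sqrt2$. The discs of radius $r_u$ around them are therefore separated by at least
$$|i-j|-2r_u\ge d\,|i-j|,\qquad d=1-\sqrt2\,r_u>0.\tag{4.3}$$

Define $\tilde\lambda_j=-1$ on $\mathcal O$ and $\tilde\lambda_j=\lambda_j$ off $\mathcal O$. Put $\tilde V=\sum_j\tilde\lambda_ju_j$. Then
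$$V_\omega=\tilde V+\sum_{j\in\mathcal O}\mu_ju_j,\qquad -U\le\tilde V\le-\delta U,\qquad \mu_j=\lambda_j+1\in(\tfrac12,2].\tag{4.4}$$
Condition on $\mathcal O$ and on the unoccupied couplings. Then $\tilde V$ is fixed, and the variables $1/\mu_j$ are independent with densities at most $4\|g\|_\infty/p$. Thus Lemma 3.1 applies. (If $p=0$, there is nothing to average.)

### 4.2 Decay Estimates

Write $P=P_n$, $\mathcal K=\operatorname{Ran}P$ and $J=(U+\varepsilon)^{1/2}$. Operators on $\mathcal K$ are extended by zero.

**Definition 4.1.** A pair $(\beta_+,\beta_-)$ is *admissible* if $\beta_+\ge\beta_-\ge1$, $\beta_+\ge\sqrt{n+1}$, and
$$\|Ja^*f\|\le\beta_+\|Jf\|,\qquad\|Jaf\|\le\beta_-\|Jf\|$$
for all $f\in\operatorname{Ran}P_l$ and all $l\le n$.

The next lemma is proved in the appendix.

**Lemma 4.1.** *Let $B$ be large.*

*(1) In case (a), let $B^{-1}\le\ell\le B^{-1+\sigma/4}$ and $\varepsilon\ge\ell^k$. Then $\beta_\pm=C/(\ell\sqrt B)$ is admissible, with $C=C(u,k,\sigma)$. If $n=0$, one may take $\beta_-=1$.*

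*(2) In case (b), let $1\le N\le r_0^2B/128$ and $\varepsilon\ge e^{-N}$. Then $\beta_+=C\sqrt N$, $\beta_-=C$ is admissible, with $C=C(u,n)$.*

Set
$$Y_\alpha=JD_\alpha P,\qquad Y=Y_0,\qquad S=Y^*Y,\qquad \Pi=YS^{-1}Y^*.$$
Here $S\ge\varepsilon$ on $\mathcal K$, and $\Pi$ is the orthogonal projection onto $J\mathcal K$. All these operators are periodic.

**Proposition 4.1.** *There are absolute constants $c,C>0$ with the following property. If $(\beta_+,\beta_-)$ is admissible and $|\alpha|\beta_+\le c$, then $Y_{-\alpha}^*Y_\alpha$ is invertible on $\mathcal K$, and $\Pi_\alpha=Y_\alpha(Y_{-\alpha}^*Y_\alpha)^{-1}Y_{-\alpha}^*$ satisfies*
$$\|\Pi_\alpha-\Pi\|\le C|\alpha|\beta_+,\qquad\|\Pi_\alpha-\Pi\|_{\mathcal T}\le C|\alpha|\beta_-\sqrt B.$$

The second bound involves only $\beta_-$. This is what allows $\varepsilon=e^{-cB}$ in case (b).

*Proof.* **1. Norm bounds.** Put $X_\alpha=JW_\alpha P=e^{i\phi_\alpha}Y\tau_\alpha$. For $f\in\mathcal K$, (2.1) gives
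$$\Big\|\frac d{dt}X_{t\alpha}f\Big\|=\|J(\alpha a^*-\bar\alpha a)\tau_{t\alpha}f\|\le2|\alpha|\beta_+\|J\tau_{t\alpha}f\|=2|\alpha|\beta_+\|X_{t\alpha}f\|.$$
By Gronwall's inequality,
$$\|(X_\alpha-Y)S^{-1/2}\|\le C|\alpha|\beta_+.\tag{4.5}$$
In particular $\|J\tau_\alpha f\|\le C\|Jf\|$. Next, (2.1) gives
$$(Y_\alpha-X_\alpha)f=e^{i\phi_\alpha}J\big(e^{|\alpha|^2}e^{2\bar\alpha a}-1\big)\tau_\alpha f.$$
Since $a$ lowers the level, $\|Ja^jf\|\le\beta_-^j\|Jf\|$ for all $j$ and all $f\in\mathcal K$. Expanding the exponential, we obtain
$$\|(Y_\alpha-X_\alpha)S^{-1/2}\|\le C|\alpha|\beta_-.\tag{4.6}$$

**2. A trace identity.** Let $Z_+=Ja^*P$, $Z_-=JaP$, and $q_\pm=\|(1-\Pi)Z_\pm S^{-1/2}\|_{\mathcal T}$. We claim that
$$q_+^2-q_-^2=B/2\pi.\tag{4.7}$$
Define
$$G_+(\alpha)=(X_\alpha^*X_\alpha)^{-1}X_\alpha^*\,\partial_\alpha X_\alpha,\qquad G_-(\alpha)=(X_\alpha^*X_\alpha)^{-1}X_\alpha^*\,\partial_{\bar\alpha}X_\alpha .$$
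We have $\partial_\alpha W_\alpha=W_\alpha(a^*+\bar\alpha/2)$ and $\partial_{\bar\alpha}W_\alpha=-W_\alpha(a+\alpha/2)$. Together with (2.1), this gives
$$G_+(\alpha)=\tau_\alpha^*G_+(0)\tau_\alpha+\tfrac{\bar\alpha}2P,\qquad G_-(\alpha)=\tau_\alpha^*G_-(0)\tau_\alpha-\tfrac\alpha2P.$$
By Lemma 2.1(3), therefore,
$$\mathcal T(\partial_{\bar\alpha}G_+-\partial_\alpha G_-)=\mathcal T(P)=B/2\pi.$$
On the other hand, differentiate the definitions at $\alpha=0$. The second derivatives of $X_\alpha$ cancel, leaving
$$\partial_{\bar\alpha}G_+-\partial_\alpha G_-=S^{-1}Z_+^*(1-\Pi)Z_+-S^{-1}Z_-^*(1-\Pi)Z_-+[G_+,G_-].$$
Taking $\mathcal T$ proves (4.7). By Lemma 2.1(2), $q_-^2\le\beta_-^2B/2\pi$. Hence $q_\pm\le\beta_-\sqrt B$.

**3. Distance between the ranges.** The orthogonal projection onto $\operatorname{Ran}X_\alpha$ is
$$\Pi'_\alpha=X_\alpha(X_\alpha^*X_\alpha)^{-1}X_\alpha^*=e^{i\phi_\alpha}\Pi e^{-i\phi_\alpha}.$$
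The derivative of $\Pi'_{t\alpha}$ at $t=0$ is the sum of
$$(1-\Pi)(\alpha Z_+-\bar\alpha Z_-)S^{-1}Y^*$$
and its adjoint. The derivative at any other $t$ is conjugate to this one by $e^{it\phi_\alpha}$, which preserves $\|\cdot\|_{\mathcal T}$. Thus
$$\|\Pi'_\alpha-\Pi\|_{\mathcal T}\le2|\alpha|(q_++q_-)\le4|\alpha|\beta_-\sqrt B.$$
Now $(1-\Pi)X_\alpha=(\Pi'_\alpha-\Pi)X_\alpha$. Combining this with (4.5), (4.6) and Lemma 2.1(2), we get
$$\|(1-\Pi)Y_\alpha S^{-1/2}\|_{\mathcal T}\le C|\alpha|\beta_-\sqrt B.\tag{4.8}$$

**4. Conclusion.** Put $\mathcal I_\alpha=Y_\alpha S^{-1/2}$. Then $\mathcal I_0$ is isometric on $\mathcal K$, and $\mathcal I_0\mathcal I_0^*=\Pi$. By (4.5) and (4.6), $\|\mathcal I_\alpha-\mathcal I_0\|\le C|\alpha|\beta_+$. For small $c$, the operator $L_\alpha=\mathcal I_0^*\mathcal I_\alpha$ is therefore invertible on $\mathcal K$, with $\|L_\alpha^{-1}\|\le2$. Write
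$$\mathcal I_\alpha=(\mathcal I_0+N_\alpha)L_\alpha,\qquad N_\alpha=(1-\Pi)\mathcal I_\alpha L_\alpha^{-1}.$$
Then $\mathcal I_0^*N_\alpha=0$ and $\|N_\alpha\|\le C|\alpha|\beta_+$. By (4.8), $\|N_\alpha\|_{\mathcal T}\le C|\alpha|\beta_-\sqrt B$. It follows that $Y_{-\alpha}^*Y_\alpha$ is invertible and
$$\Pi_\alpha=(\mathcal I_0+N_\alpha)(1+N_{-\alpha}^*N_\alpha)^{-1}(\mathcal I_0+N_{-\alpha})^*.$$
Every term of $\Pi_\alpha-\mathcal I_0\mathcal I_0^*$ contains a factor $N_\alpha$ or $N_{-\alpha}^*$. This gives both bounds. ∎

We can now prove the main estimate of this section.

**Theorem 4.1.** *There are constants $c_\delta,C,B_1>0$, depending only on $u$ and $\delta$, with the following property. Let $B\ge B_1$, let $(\beta_+,\beta_-)$ be admissible, and suppose that*
$$\kappa_0:=c_\delta\sqrt B/\beta_+\ge1.$$
*Let $-U\le\tilde V\le-\delta U$, and let $\tilde R=(H_A+\tilde V-z)^{-1}$ with $z$ non-real and $|z-E|\le\varepsilon^2/B$. Then*
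$$\|u_i^{1/2}\tilde Ru_j^{1/2}\|_2\le C\beta_-\kappa_0\,e^{-d\kappa_0|i-j|}\qquad(|i-j|>1),\tag{4.9}$$
$$\|\chi_i\tilde R\chi_j\|_2\le C'e^{-|i-j|}\qquad(i,j\in\mathbb Z^2).\tag{4.10}$$
*The constant $C'$ may depend on $B$ and $\varepsilon$, but not on $\tilde V$ or $z$.*

*Proof.* For $\kappa\in\mathbb R^2$ with $|\kappa|\le\kappa_0$, write $F^\kappa=e^{\kappa\cdot x}Fe^{-\kappa\cdot x}$. As usual [CT], this is the value at $t=1$ of the analytic continuation of $F^{t\kappa}$ from imaginary $t$. The operation respects the products and inverses below, because all our bounds hold on the whole disc $|\kappa|\le\kappa_0$.

With $\alpha=(\kappa_1-i\kappa_2)/\sqrt{2B}$ we have
$$\kappa\cdot x=\alpha a^*+\bar\alpha a+\bar\alpha b^*+\alpha b.$$
Hence $|\alpha|\beta_+\le c_\delta$, and
$$P^\kappa=D_\alpha P(D_{-\alpha}P)^*,\qquad(D_{-\alpha}P)^*D_\alpha P=P,\tag{4.11}$$
$$H_A^\kappa-H_A=2B(\bar\alpha a-\alpha a^*-|\alpha|^2).$$

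**1. The other Landau levels.** Let $\Omega=|H_A-E_n|+B$ and $R_A(z)=(H_A-z)^{-1}$. Both $Ba\Omega^{-1}$ and $Ba^*\Omega^{-1}$ have norm at most $\sqrt{n+1}$, which is at most $\beta_+$. On the circle $|z'-E_n|=B$ we have $\|\Omega R_A(z')\|\le3$. For small $c_\delta$, a Neumann series then gives $\|\Omega R_A(z')^\kappa\|\le6$ on this circle.

Cauchy's formula yields $\|\Omega P^\kappa\|\le6B$. It also yields $\|\Omega(R_A(z)(1-P))^\kappa\|\le12$ for $|z-E_n|\le B/2$. For our values of $z$ we have $|(E_n-z)^{-1}+\varepsilon^{-1}|\le2/B$. Therefore
$$R_A(z)^\kappa=-\varepsilon^{-1}P^\kappa+F^\kappa,\qquad\|\Omega F^\kappa\|\le24.$$
Since $\|\Omega^{-1}\|=1/B$ and $\|\Omega^{-1}\|_{\mathcal T}^2\le1/B$, we obtain
$$\|F^\kappa\|\le C/B,\qquad\|F^\kappa\|_{\mathcal T}\le C/\sqrt B.\tag{4.12}$$

**2. The periodic potential $-U$.** Let
$$\Gamma=U^{1/2}(H_A-U-z)^{-1}U^{1/2}=\big(1-U^{1/2}R_A(z)U^{1/2}\big)^{-1}-1,$$
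and put $\theta=U^{1/2}/J\le1$. By (4.11), $Y_{-\alpha}^*Y_\alpha=\varepsilon P+(D_{-\alpha}P)^*UD_\alpha P$. The Woodbury identity therefore gives
$$\big(1+\varepsilon^{-1}U^{1/2}P^\kappa U^{1/2}\big)^{-1}=1-\theta\Pi_\alpha\theta.$$
By Proposition 4.1, this operator is bounded uniformly in $\varepsilon$. Treating $U^{1/2}F^\kappa U^{1/2}$ as a perturbation and using (4.12), we get
$$\Gamma^\kappa=-\theta\Pi_\alpha\theta+\mathcal E_\kappa,\qquad\|\mathcal E_\kappa\|\le C/B,\qquad\|\mathcal E_\kappa\|_{\mathcal T}\le C/\sqrt B.$$
For $c_\delta$ small and $B_1$ large, Proposition 4.1 now implies
$$\|\Gamma^\kappa\|\le1+\delta/2,\qquad\|\Gamma^\kappa-\Gamma\|_{\mathcal T}\le C\beta_-\kappa_0.\tag{4.13}$$

**3. The potential $\tilde V$.** Write $\tilde V=(\Phi-1)U$, where $0\le\Phi\le1-\delta$. Then
$$\tilde\Gamma:=U^{1/2}\tilde RU^{1/2}=\Gamma(1+\Phi\Gamma)^{-1}.$$
By (4.13), $\Phi\Gamma^\kappa$ and $\Gamma^\kappa\Phi$ have norm at most $1-\delta/2$. Taking $|\kappa|=1$ gives
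$$\|\chi_m(1+\Phi\Gamma)^{-1}\chi_j\|\le Ce^{-|m-j|}.$$
Insert $\sum_m\chi_m$ before the last factor of the identity
$$\tilde\Gamma^\kappa-\tilde\Gamma=(1+\Gamma^\kappa\Phi)^{-1}(\Gamma^\kappa-\Gamma)(1+\Phi\Gamma)^{-1}.$$
Using (4.13), we obtain for every $j$
$$\|(\tilde\Gamma^\kappa-\tilde\Gamma)\chi_j\|_2\le C\beta_-\kappa_0.\tag{4.14}$$

The kernel of $\tilde\Gamma^\kappa-\tilde\Gamma$ is $(e^{\kappa\cdot(x-y)}-1)\tilde\Gamma(x,y)$. Choose $\kappa=\kappa_0(i-j)/|i-j|$. By (4.3), the first factor is at least $e^{d\kappa_0|i-j|}-1$ on $\operatorname{supp}u_i\times\operatorname{supp}u_j$. Since $u_i,u_j\le U$, (4.14) implies (4.9).

Finally,
$$\tilde R=R_A-R_A\tilde VR_A+R_AU^{1/2}(\Phi-1)\tilde\Gamma(\Phi-1)U^{1/2}R_A.$$
Thus $\tilde R^\kappa$ is $R_A^\kappa$ times an operator of norm at most $C'$. Step 1 gives $\|\chi_iR_A^\kappa\|_2\le C'$, and (4.10) follows on taking $|\kappa|=1$. ∎

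For $E=E_n-\varepsilon$, call $j$ occupied if $\lambda_j<\delta$, and put $\tilde\lambda_j=1$ and $\mu_j=\lambda_j-1$ at occupied sites. Then $\delta U\le\tilde V\le U$. The proof above applies with $-H_A$, $-\tilde V$, $-z$ in place of $H_A$, $\tilde V$, $z$.

## 5. Proof of the Main Theorem

We first turn the estimates of Section 4 into a bound on the full resolvent.

**Proposition 5.1.** *There are $\kappa_*,\eta,\nu>0$, depending only on $u$ and $g$, with the following property. In the setting of Theorem 4.1, suppose that*
$$\kappa_0\ge\kappa_*,\qquad\beta_-\kappa_0e^{-d\kappa_0}\le\eta.\tag{5.1}$$
*Then, for all $x,y\in\mathbb Z^2$ and all non-real $z$ with $|z-E|\le\varepsilon^2/B$,*
$$\mathbb E\|\chi_x(H_\omega-z)^{-1}\chi_y\|^{1/2}\le C'e^{-\nu|x-y|}.\tag{5.2}$$

*Proof.* By taking adjoints we may assume $\operatorname{Im}z>0$. Use Section 3 with $\tilde H=H_A+\tilde V$ from (4.4), and with $X=\mathcal O\cap Q$ for a finite box $Q$. As $Q$ increases to $\mathbb Z^2$, the resolvent $R^X$ converges strongly to $(H_\omega-z)^{-1}$. By Fatou's lemma, it suffices to bound $\mathbb E\|\chi_xR^X\chi_y\|_2^{1/2}$ uniformly in $Q$.

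**1. Expansion over clusters.** Let $X'$ be a union of clusters of $X$, and let $\mathcal C$ be one of them. For $i\in\mathcal C$ and $j\in X'\setminus\mathcal C$, the resolvent equation gives
$$T^{X'}_{ij}=-\sum_{j'\in\mathcal C}\ \sum_{i'\in X'\setminus\mathcal C}T^{X'}_{ij'}\,\mathcal A_{j'i'}\,T^{X'\setminus\mathcal C}_{i'j}.$$
Iterate this in (3.1). Then $\chi_x(R^X-\tilde R)\chi_y$ becomes a finite sum of terms
$$\pm\big(\chi_x\tilde Ru_{i_1}^{1/2}\big)T^{X_1}_{i_1j_1}\mathcal A_{j_1i_2}T^{X_2}_{i_2j_2}\cdots\mathcal A_{j_{r-1}i_r}T^{X_r}_{i_rj_r}\big(u_{j_r}^{1/2}\tilde R\chi_y\big).\tag{5.3}$$
Here $r\ge1$, the sites $i_s,j_s$ lie in a cluster $\mathcal C_s$, and the clusters are distinct. The sets are $X_s=X\setminus(\mathcal C_1\cup\dots\cup\mathcal C_{s-1})$.

**2. Averaging over the occupied couplings.** Condition on $\mathcal O$ and on the unoccupied couplings. This fixes $\tilde R$ and $\mathcal A$. The product to the right of $T^{X_1}_{i_1j_1}$ does not depend on the couplings in $\mathcal C_1$, so Lemma 3.1 applies to this factor. What remains is the Hilbert–Schmidt norm of that product, which has the same form as (5.3).

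After $r$ such steps, the conditional mean of $\|\cdot\|_2^{1/2}$ of the term (5.3) is at most
$$C'C_1^r\,e^{-|x-i_1|/2}\Big(\prod_{s<r}t(i_{s+1}-j_s)^{1/2}\Big)e^{-|j_r-y|/2}.$$
Here $t(j)=C\beta_-\kappa_0e^{-d\kappa_0|j|}$ for $|j|>1$, and $t(j)=0$ otherwise. We have used (4.9) and (4.10).

**3. Averaging over the clusters.** The last bound is deterministic. By (4.2), the term indexed by $(i_s,j_s)_{s\le r}$ is present with probability at most $\prod_s\vartheta(j_s-i_s)$. Put $\nu=\min\{m_0/2,1/4\}$ and
$$\Theta=\sum_j\vartheta(j)e^{\nu|j|}<\infty,\qquad\Delta=\sum_jt(j)^{1/2}e^{\nu|j|}.$$
The function $\|\cdot\|_2^{1/2}$ is subadditive. Summing the terms and using the triangle inequality along the path from $x$ to $y$, we get
$$e^{\nu|x-y|}\,\mathbb E\|\chi_xR^X\chi_y\|_2^{1/2}\le C'+C'\sum_{r\ge1}(C_1\Theta)^r\Delta^{r-1}.\tag{5.4}$$
For large $\kappa_0$ we have $\Delta^2\le C\beta_-\kappa_0e^{-d\kappa_0}$. Hence suitable $\kappa_*$ and $\eta$ in (5.1) ensure $C_1\Theta\Delta\le1/2$, and the series converges. ∎

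**Proof of Theorem 2.1.** Energies with $M_0<|E-E_n|\le B$ lie outside the spectrum. So let $\varepsilon=|E-E_n|\in[\varepsilon_n(B),M_0]$. We verify (5.2) in each case, and then deduce $E\in\Xi$.

**1. Case (a).** Apply Lemma 4.1(1) with $\ell=K_1\log B/B$. Then $\kappa_0=c'K_1\log B$ with $c'=c'(u,\delta,k,\sigma)>0$, and $\beta_-\kappa_0=c_\delta\sqrt B$. Choose $K_1$ with $dc'K_1\ge1$. Then (5.1) holds for large $B$, and we take $K=K_1^k$.

For $n=0$, use $\ell=K_1/B$ and $\beta_-=1$. Now $\kappa_0=c'K_1$, and (5.1) holds if $K_1$ is large.

**2. Case (b).** Apply Lemma 4.1(2) with $N=c_nB$. Then $\beta_-=C$ and $\kappa_0=c_\delta/(C\sqrt{c_n})$, where $C$ depends on neither $c_n$ nor $B$. Thus (5.1) holds if $c_n$ is small enough.

**3. Case (c).** No percolation is needed here. Take $\tilde H=H_A$, $X=Q$ and $\mu_j=\lambda_j$, and regard each site as a cluster. The density of $1/\lambda_j$ is at most $\|g\|_\infty$, and only the case $i=j$ of Lemma 3.1 occurs.

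Let $d_1=1-2r_u>0$ and $c=d_1^2/50$. For $n\le cB$, $\varepsilon\ge e^{-cB}$ and $i\ne j$, Lemma A.1 gives
$$\|\mathcal A_{ij}\|_2\le Ce^{2n}B\varepsilon^{-1}e^{-Bd_1^2|i-j|^2/8}\le CBe^{-Bd_1^2|i-j|^2/16}.$$
The same lemma, together with the fact that $\chi_iR_A(z)$ is Hilbert–Schmidt, gives (4.10). The proof of Proposition 5.1 now yields (5.4) with $\Theta=1$ and $\nu=1/4$, and $\Delta\to0$ as $B\to\infty$. So (5.2) holds for large $B$.

**4. From (5.2) to localization.** Let $\mathcal X\ge0$ be smooth, equal to $1$ near $E$, and supported in $I=\{s:|s-E|<\varepsilon^2/2B\}$. Put $f_t(s)=e^{-its}\mathcal X(s)$. This function has an almost analytic extension $\tilde f_t$ supported in $|z-E|\le\varepsilon^2/B$, with $|\bar\partial\tilde f_t|\le C'\langle t\rangle^2|\operatorname{Im}z|$. Moreover,
$$\|\chi_x(H_\omega-z)^{-1}\chi_0\|\le|\operatorname{Im}z|^{-1/2}\|\chi_x(H_\omega-z)^{-1}\chi_0\|^{1/2}.$$
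The Helffer–Sjöstrand formula and (5.2) therefore give
$$\mathbb E\|\chi_xf_t(H_\omega)\chi_0\|\le C'\min\{1,\langle t\rangle^2e^{-\nu|x|}\}.$$
Since $\chi_xH_A^{-1}$ is Hilbert–Schmidt and $V_\omega$ is uniformly bounded, $\|\chi_x1_I(H_\omega)\|_2\le C'$. Hence the trace norm of $\chi_xf_t(H_\omega)\chi_0$ is at most $C'$. Using $\|F\|_2^2\le\|F\|\,\|F\|_1$, we obtain for every $q\ge0$
$$\mathbb E\|\langle x\rangle^{q/2}f_t(H_\omega)\chi_0\|_2^2\le C'_q\sum_{x\in\mathbb Z^2}\langle x\rangle^q\min\{1,\langle t\rangle^2e^{-\nu|x|}\}\le C''_q\log^{q+2}(2+|t|).$$
Thus (F1), with $\gamma=1$ and $q=27$, gives $E\in\Xi$. The remaining assertions follow from (F2). ∎

**Proof of Theorem 2.2.** By (F3) and Theorem 2.1(c), it suffices to show that there is no spectrum in $[E_n-B,E_n+e^{-CB})$. Since $V_\omega\ge0$, there is none in $[E_n-B,E_n)$.

We use the spectral inequality of Pfeiffer and Täufer [PT, Theorem 2], in the following form. If $\mathcal S$ is a $\mathbb Z^2$-periodic set of positive measure, there is $C_{\mathcal S}$ such that
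$$\|f\|^2\le e^{C_{\mathcal S}(1+\sqrt E+B)}\|f\|_{L^2(\mathcal S)}^2\qquad\text{for }f\in\operatorname{Ran}1_{(-\infty,E]}(H_A).$$
Apply it to the union of the discs of radius $r_0$ around $\mathbb Z^2$, with $E=E_n$. Since $\sqrt{E_n}\le CB$, we obtain $PV_\omega P\ge2e^{-CB}P$ for a suitable $C$.

Let $0\le E-E_n<e^{-CB}$. For large $B$, the compression of $H_\omega-E$ to $\mathcal K^\perp$ has an inverse of norm at most $1/B$. The Schur complement on $\mathcal K$ is therefore at least
$$PV_\omega P-B^{-1}PV_\omega^2P-(E-E_n)\ge\tfrac12PV_\omega P-(E-E_n)\ge e^{-CB}-(E-E_n)>0.$$
Hence $E\notin\sigma(H_\omega)$. ∎

## 6. Appendix

**Proof of Lemma 4.1(1).** Fix an integer $m\ge2k/\sigma$. Let $v$ be the restriction of $U$ to a line, and let $I$ be an interval of length $\ell$ on that line. We claim that, for smooth $h$,
$$\ell^2\int_Iv|h'|^2\le C\int_I(v+\ell^k)|h|^2+C\ell^{2m}\int_I|h^{(m)}|^2.\tag{6.1}$$

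Rescale $I$ to $[0,1]$. Taylor's theorem gives a polynomial $\tilde v$ of degree less than $k$ with $v\le\tilde v\le v+C\ell^k$. It also gives $h=h_0+h_1$, where $h_0$ is a polynomial of degree less than $m$ and $\|h_1\|_{H^1}\le C\|h^{(m)}\|_{L^2}$.

Consider pairs of polynomials $(\tilde v,h_0)$ of these degrees, each of norm one, with $\tilde v\ge0$ on $[0,1]$. They form a compact set, on which $\int\tilde v|h_0|^2>0$. By homogeneity,
$$\int\tilde v|h_0'|^2\le C\int\tilde v|h_0|^2.$$
Since $\tilde v\le C$, replacing $h_0$ by $h$ on both sides costs at most $C\|h_1\|_{H^1}^2$. This proves (6.1).

Let $\pi=p-A$. Each $\pi_i$ is conjugate to $-i\partial_i$ by the phase $e^{\pm iBx_1x_2/2}$. Summing (6.1) over intervals and integrating over parallel lines gives
$$\ell^2\int U|\pi_if|^2\le C\int(U+\ell^k)|f|^2+C\ell^{2m}\|\pi_i^mf\|^2.$$
For $f\in\operatorname{Ran}P_l$ with $l\le n$, we have $\|\pi_i^mf\|^2\le(CB(n+m))^m\|f\|^2$. Our restrictions on $\ell$ and $n$ imply
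$$\ell^2B(n+m)\le CB^{-\sigma/2}\le C\ell^{\sigma/2}.$$
So the last term above is at most $C\ell^k\|f\|^2$, and also $\ell^2\|\pi_if\|^2\le C\|f\|^2$. For $\varepsilon\ge\ell^k$ it follows that $\|J\pi_if\|\le C\ell^{-1}\|Jf\|$.

The bounds for $a$ and $a^*$ follow from $a=i(\pi_1-i\pi_2)/\sqrt{2B}$. The condition $\beta_+\ge\sqrt{n+1}$ holds because $(\ell\sqrt B)^{-1}\ge B^{1/2-\sigma/4}$. If $n=0$, then $af=0$. ∎

**Proof of Lemma 4.1(2).** Constants in this proof depend on $u$ and $n$. Let $D=\{|x|<R\}$ with $r_0\le R\le1$, and let $w(x)=(1+|x|^2)^{-2}$. We show that, for $f\in\operatorname{Ran}P_l$ and $l\le n$,
$$\int_D|af|^2\le C\int_D|f|^2,\qquad\int_D|a^*f|^2\le CN\int_D|f|^2+Ce^{-N}\int w|f|^2.\tag{6.2}$$

This suffices. Indeed, let $u^*$ be the radial comparison function, and let $c_0>0$ be its infimum on $|x|<r_0$. Then $u$ is comparable to
$$\min\{u^*,c_0\}=\int_0^{c_0}1_{\{u^*>s\}}\,ds,$$
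which is a superposition of such discs. Integrate (6.2) in $s$ and sum over magnetic translations, using $\sum_jw(\cdot-j)\le C$. Then add the bounds $\varepsilon\|af\|^2\le\varepsilon\|a^*f\|^2\le(n+1)\varepsilon\|f\|^2$. For $\varepsilon\ge e^{-N}$ this gives the lemma.

**1. Reduction to one variable.** The functions
$$\varphi_{l,m}=(l!\,m!)^{-1/2}a^{*l}b^{*m}\varphi_{0,0},\qquad\varphi_{0,0}=(B/2\pi)^{1/2}e^{-B|x|^2/4},$$
with $m\ge0$, form an orthonormal basis of $\operatorname{Ran}P_l$. They have distinct angular momenta, so they are orthogonal for every radial weight. It is therefore enough to prove (6.2) for $f=\varphi_{l,m}$.

Under $|\varphi_{l,m}|^2dx$, the variable $t=B|x|^2/2$ has mean $m+l+1$ and density
$$\rho_l(t)=\frac{t^{m-l}Q_l(t)^2e^{-t}}{l!\,m!},\qquad Q_0=1,\quad Q_{l+1}=(t-m+l)Q_l-tQ_l'.$$
Put $t_R=BR^2/2$ and $\mathsf I_l=\int_0^{t_R}\rho_l\,dt$. Jensen's inequality gives $\int w|\varphi_{l,m}|^2\ge c(1+m/B)^{-2}$. So it remains to prove
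$$\mathsf I_{l-1}\le C\,\mathsf I_l\quad(l\ge1),\qquad\mathsf I_{l+1}\le CN\,\mathsf I_l+Ce^{-N}(1+m/B)^{-2}.\tag{6.3}$$

For $m\ge1$ set $y=(t-m)/\sqrt m$ and $h_l(y)=m^{-l/2}Q_l(t)$. Then
$$h_{l+1}=(y+l/\sqrt m)h_l-(1+y/\sqrt m)h_l'.$$
Thus $h_l$ is monic of degree $l$, and its coefficients converge to those of the Hermite polynomial $\mathrm{He}_l$ as $m\to\infty$. Fix $y_*\ge1$ such that
$$\tfrac12|y|^l\le|h_l(y)|\le2|y|^l\qquad(|y|\ge y_*,\ l\le n+1,\ m\ge1).$$

**2. The states that meet the disc.** If $m\le t_R/3$ and $B$ is large, Markov's inequality gives $\mathsf I_l\ge1/2$.

Otherwise $m$ is large, and we put $y_R=(t_R-m)/\sqrt m$. By Stirling's formula, the density of $y$ converges locally uniformly, as $m\to\infty$, to
$$\mathrm{He}_l(y)^2e^{-y^2/2}/(l!\sqrt{2\pi}).$$
If $y_R\ge-y_*$, integrating over $[-y_*-1,-y_*]$ gives $\mathsf I_l\ge c$.

In both situations (6.3) follows from $\mathsf I_{l\pm1}\le1$.

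**3. The states outside the disc.** Let $y_R<-y_*$, so that $m>t_R\ge64N$. On $(0,t_R]$ and for $l\le n$, the ratio $\rho_{l+1}/\rho_l$ is comparable to $my^2/t$, which is at least $1$. This proves the first bound in (6.3).

On the part of $(0,t_R]$ where $|y|\le4\sqrt N$, we have $t\ge m/2$. Hence $\rho_{l+1}\le CN\rho_l$ there.

For the remaining part, use $m!\ge\sqrt m\,(m/e)^m$ and $\log(1-s)\le-s-s^2/2$ with $s=1-t/m$. For $t\le m$ and $m\ge2l+2$ these give
$$\rho_{l+1}(t)\,dt\le C(1+|y|)^{2l+2}e^{-y^2/4}\,dy.$$
The integral over $y\le-\max\{4\sqrt N,|y_R|\}$ is therefore at most $Ce^{-N}e^{-y_R^2/16}$.

Finally, $e^{-y_R^2/16}\le C(1+m/B)^{-2}$. This is clear for $m\le B$, and for $m>B\ge2t_R$ we have $y_R^2\ge m/4$. This proves (6.3). ∎

**Lemma A.1.** *Let $0<\varepsilon=|E-E_n|\le B/2$ and $|z-E|\le\varepsilon/2$. For $B|x-y|^2\ge2$, the kernel of $R_A(z)$ satisfies*
$$|R_A(z;x,y)|\le Ce^{2n}B\varepsilon^{-1}e^{-B|x-y|^2/8},$$
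*with an absolute constant $C$.*

*Proof.* Put $s=B|x-y|^2/2\ge1$ and write
$$R_A(z)=\int_0^{1/B}e^{t(z-H_A)}\,dt+\sum_{l\ge0}\frac{e^{(z-E_l)/B}}{E_l-z}P_l.$$
By Mehler's formula, the kernel of $e^{-tH_A}$ has modulus
$$\frac{B}{4\pi\sinh Bt}\,e^{-(s/2)\coth Bt}.$$
The integral thus contributes at most $Ce^{2n}e^{-s/2}$.

The kernel of $P_l$ has modulus $(B/2\pi)|L_l(s)|e^{-s/2}$, where $L_l$ is the Laguerre polynomial. Apply Cauchy's estimate on $|\xi|=1/4$ to
$$\sum_lL_l(s)\xi^l=(1-\xi)^{-1}e^{-s\xi/(1-\xi)}.$$
This gives $|L_l(s)|\le\frac43\,4^le^{s/5}$. Since $4<e^2$ and $|E_l-z|\ge\varepsilon/2$, the sum contributes at most $Ce^{2n}B\varepsilon^{-1}e^{-3s/10}$. ∎
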